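\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\RR}{\mathbf R}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\co}{\operatorname{co}}

\begin{document}
\title{Facial symmetry and the preduals of $JBW^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the preduals of $JBW^*$-triples among complex Banach spaces by the geometry of the faces of the unit ball. No extreme points, order structure or spectral theory are assumed.

A space is the predual of a $JBW^*$-algebra if and only if it is neutral and strongly facially symmetric in the sense of Friedman and Russo, its exposed faces admit Jordan decompositions, and one of them has dense span. It is the predual of a $JBW^*$-triple if and only if the first two conditions hold and the reflection attached to each face extends to the natural circle of rotations. The earlier characterizations by facial symmetry depend on extreme points. We also show that the predual of $H^\infty$ satisfies every hypothesis except Jordan decomposition. Thus a neutral strongly facially symmetric space need not be the predual of a $JBW^*$-triple.
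\end{abstract}

\maketitle

\section{Preliminaries}

This paper has two purposes. The first is to show that the reflections of a facially symmetric space, together with Jordan decomposition, make the span of each exposed face the predual of a $JBW^*$-algebra (Theorem~\ref{thm:1} in section 2). The second is to assemble these algebras into a triple product, which yields a geometric characterization of the preduals of all $JBW^*$-triples (Theorem~\ref{thm:2} in section 3). Theorem~\ref{thm:3} in section 4 shows that Jordan decomposition cannot be omitted.

Our starting point is the classification of contractively complemented Hilbertian operator spaces in \cite{NR05}. It rests on the fact that these spaces carry a Jordan triple product, which is determined by the norm. Behind this line of work lies the problem of recognizing such a product from the affine geometry of the unit ball alone. The remainder of this section describes that problem and collects our tools.

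\subsection{Facially symmetric spaces}

Let $Z$ be a complex Banach space with unit ball $B_Z$, and let $U=Z^*$. We write $f(x)$ for the pairing of $f\in Z$ with $x\in U$. An operator on $Z$ and its adjoint are denoted by the same letter.

Elements $f,g\in Z$ are {\it orthogonal}, written $f\diamond g$, if $\|f\pm g\|=\|f\|+\|g\|$. The set of elements orthogonal to all of $C\subset Z$ is $C^\diamond$. For $\|x\|\le1$ put $F_x=\{f\in B_Z:f(x)=1\}$. The non-empty sets $F_x$ are the {\it exposed faces}. For non-empty convex sets $C,C'$ of unit vectors,
\begin{equation}\label{eq:orth}
C\diamond C'\iff C\subset F_x\mbox{ and }C'\subset F_y\mbox{ for some }x,y\mbox{ with }\|x\pm y\|\le1.
\end{equation}
For the forward implication, choose $x\pm y$ by the Hahn--Banach theorem to support the convex sets $\co(C\cup\pm C')$, which lie in the unit sphere. For the converse, note that $y=0$ on $F_x$ and $x=0$ on $F_y$.

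\begin{defn}[Friedman--Russo \cite{FR86,FR89a}]
$Z$ is a {\bf neutral strongly facially symmetric space}, or neutral SFS space, if for every exposed face $F$ the following hold.
\begin{itemize}
\item $F^\diamond$ is a linear subspace, and there is a linear isometry $S_F$ of $Z$ with $S_F^2=I$ whose fixed space is the topological direct sum of $Z_2(F)=\overline{\spn}\,F$ and $Z_0(F)=F^\diamond$. Let $Z_1(F)=\ker(I+S_F)$, and let $P_k(F)$ be the projections given by $Z=Z_2(F)\oplus Z_1(F)\oplus Z_0(F)$.
\item $S_Fy=y$ whenever $y\in U$, $\|y\|=1$ and $F\subset F_y$.
\item $\|P_2(F)f\|=\|f\|$ implies $P_2(F)f=f$.
\end{itemize}
\end{defn}

We call $S_F$ the {\it reflection} of $F$, and we set
\[
U_k(F)=P_k(F)U,\qquad D(F)=P_2(F)+\tfrac12P_1(F),
\]
\[
R_F(\lambda)=\lambda^2P_2(F)+\lambda P_1(F)+P_0(F).
\]
Thus $R_F(e^{i\theta})=e^{2i\theta D(F)}$ and $R_F(-1)=S_F$. We shall use two further conditions, each required of every exposed face $F$.
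\begin{description}
\item[(JD) Jordan decomposition] $B_Z\cap\spn_{\RR}F=\co(F\cup-F)$.
\item[(R) Rotations] $R_F(\lambda)$ is an isometry whenever $|\lambda|=1$.
\end{description}

Friedman and Russo introduced facially symmetric spaces in order to characterize the preduals of $JBW^*$-triples geometrically. They showed that these preduals are neutral SFS spaces \cite{FR89b}, and they proved a converse for atomic spaces under additional axioms \cite{FR93}. Neal and Russo \cite{NR04} obtained an atomic decomposition and used it to characterize the duals of $JB^*$-triples. These arguments begin with extreme points, and the predual of a factor of type II or III has none. To our knowledge, no characterization by facial symmetry has been known that covers all $JBW^*$-triples, or even all $JBW^*$-algebras.

For ordered spaces there are non-atomic theorems of Connes \cite{Co}, Alfsen and Shultz \cite{AS}, and Iochum and Shultz \cite{IS}. They assume a self-dual cone or a spectral theory. We use neither. Instead we compare the real structures that different faces induce on one complex subspace, and obtain hermitian operators from products of two reflections (Lemmas~\ref{lem:conj} and~\ref{lem:herm}).

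Until the end of section 3, $Z$ is a neutral SFS space unless stated otherwise. The next two lemmas are essentially in \cite{FR86,FR89a}. We include the short proofs.

\begin{lemma}\label{lem:basic}
Let $F$ be an exposed face.
\begin{description}
\item[(a)] $Z_2(F)\diamond Z_0(F)$. Hence the $P_k(F)$ are contractive, and $\|x_2+x_0\|=\max(\|x_2\|,\|x_0\|)$ for $x_k\in U_k(F)$.
\item[(b)] Exactly one unit vector $u\in U$ equals $1$ on $F$ and $0$ on $F^\diamond$. It lies in $U_2(F)$, and $F_u=F$. The unit vectors equal to $1$ on $F$ are the elements $u+y$ with $y\in U_0(F)$ and $\|y\|\le1$.
\end{description}
\end{lemma}
\pf (a) By (\ref{eq:orth}), a unit vector $g\in F^\diamond$ lies in an exposed face $F_y$ orthogonal to $F$. The closed subspace $F_y^\diamond$ contains $F$, hence $Z_2(F)$. So $g\diamond Z_2(F)$.

(b) If $\|y\|=1$ and $F\subset F_y$, then $y=P_2(F)y+P_0(F)y$. The element $u=P_2(F)y$ is determined by its values on $F$, so it does not depend on $y$. Neutrality gives
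\begin{equation}\label{eq:neutral}
F_x\subset Z_2(F)\quad\mbox{for every unit vector }x\in U_2(F).
\end{equation}
Choosing $y$ with $F_y=F$, we get $F_u=F$. The rest follows from (a). \qed

\medskip

We call $u$ the (geometric) {\it tripotent} of $F$ and write $P_k(u)$, $S_u$, $D(u)$, and so on. We count $0$ as a tripotent, with empty face and $Z_0(0)=Z$. We write $e\le u$ if $F_e\subset F_u$, and $p\perp q$ if $F_p\diamond F_q$. A tripotent $u$ is {\it complete} if $Z_0(u)=0$.

\begin{lemma}\label{lem:trip}
\begin{description}
\item[(a)] If $F_v\subset Z_k(u)$ for tripotents $u,v$ and $k\in\{0,2\}$, then $v\in U_k(u)$.
\item[(b)] If $e\le u$, then $e'=u-e$ is a tripotent with face $F_u\cap Z_0(e)$. For $\rho\in F_u$ we have $P_2(e)\rho\in\RR_+F_e$ and $P_0(e)\rho\in\RR_+F_{e'}$, where $\RR_+\emptyset=\{0\}$. If $p\perp q$, then $p+q$ is the least tripotent above $p$ and $q$.
\item[(c)] For $f\in Z$ there is a least tripotent $v(f)$ with $f(v(f))=\|f\|$. If $f\diamond g$, then $v(f)\perp v(g)$ and $v(f+g)=v(f)+v(g)$.
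\item[(d)] For $k\in\{0,2\}$, $U_k(u)$ is the weak*-closed span of $\{v(f):f\in Z_k(u)\}$. Hence the projections $P_k(u)$ are determined by the subspace $Z_2(u)$, and they commute with every surjective isometry of $Z$ that maps $Z_2(u)$ onto itself.
\item[(e)] If $e\le u$, then the $P_j(e)$ commute with the $P_k(u)$, and $Z_2(\lambda e+e')=Z_2(u)$ for $|\lambda|=1$.
\item[(f)] Every tripotent lies below a complete one.
\end{description}
\end{lemma}
\pf (a) $S_u$ fixes $F_v$, so it fixes $v$. Also $v$ vanishes on $Z_{2-k}(u)\subset F_v^\diamond$.

(b) Write $u=e+y$ with $y\in U_0(e)$. By (\ref{eq:orth}), $F_y=F_u\cap Z_0(e)$. Let $e'$ be the tripotent of this set. For $\rho\in F_u$,
\[
1=(P_2(e)\rho)(e)+(P_0(e)\rho)(y),\qquad \|P_2(e)\rho\|+\|P_0(e)\rho\|\le1,
\]
which gives the two inclusions. By (a), $e+e'$ has norm one. It equals $1$ on $F_u$ and $0$ on $F_u^\diamond$, so it is $u$.

If $p\perp q$ and $p,q\le w$, then $q\le w-p$. So $w=p+q+r$ with $r\le w$ and $\|p+q\pm r\|\le1$, whence $F_{p+q}\subset F_w$. If $w$ is the tripotent of $F_{p+q}$, then $r$ vanishes on $F_w$, so $r=0$.

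(c) Let $\|f\|=1$. Since $F_x\cap F_y=F_{(x+y)/2}$, the tripotents $u_i$ with $f(u_i)=1$ form a decreasing net. Let $y$ be a weak* cluster point. For $u_j\le u_i$ we have $\|2u_j-u_i\|\le1$, so $\|2y-u_i\|\le 1$. Thus $f\in F_y\subset F_{u_i}$ for all $i$. The second assertion follows from (\ref{eq:orth}) and (b).

(d) Let $f\in Z_k(u)$ and $y=P_k(u)v(f)$. Then $F_{v(f)}\subset F_y\subset Z_k(u)$, by (\ref{eq:neutral}) if $k=2$ and by (\ref{eq:orth}) if $k=0$. So $v(f)\in U_k(u)$ by (a), and these elements separate the points of $Z_k(u)$. Finally, $Z_0(u)=Z_2(u)^\diamond$, and $Z_1(u)$ is the annihilator of $U_2(u)+U_0(u)$.

(e) $S_e$ fixes $u$, so it commutes with the $P_k(u)$. So does $P_2(e)$, because $Z_2(e)\subset Z_2(u)$ and $U_2(e)\subset U_2(u)$. Each of the tripotents $u$ and $\lambda e+e'$ lies in the $U_2$-space of the other, and (\ref{eq:neutral}) applies.

(f) A weak* cluster point of a chain of tripotents exposes a face containing all of their faces, so Zorn's lemma applies. A maximal $u$ is complete, since $v(g)\perp u$ for $g\in Z_0(u)$. \qed

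\subsection{Jordan triples and hermitian operators}

An operator $H$ on a complex Banach space is {\it hermitian} if $e^{i\tau H}$ is an isometry for all real $\tau$, or equivalently if its numerical range is real. We use the following facts from \cite{BD}.
\begin{description}
\item[(N1)] If $H,K$ are hermitian, so is $i[H,K]$, and $\|H\|\le\|H+iK\|$. The norm, spectral radius and numerical radius of $H$ coincide.
\item[(N2)] Let $\Pi$ be a set of pairs $(\xi,\eta)$, where $\xi$ is a unit vector and $\eta$ is a norming functional of $\xi$, such that the vectors $\xi$ are dense in the unit sphere. Then the algebraic numerical range of any operator $T$ is the closed convex hull of $\{\eta(T\xi):(\xi,\eta)\in\Pi\}$. If this set lies in $\{\re z\le c\}$, then $\|e^{\tau T}\|\le e^{c\tau}$ for $\tau\ge0$. This also holds in real spaces.
\end{description}
By the Bishop--Phelps theorem, on a dual space it suffices to use the pairs with $\eta$ in the predual. In particular, a point-weak* limit of a bounded net of hermitian operators is hermitian. We do not assume that hermitian operators on dual spaces are weak*-continuous.

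\begin{lemma}\label{lem:local}
Let $H$ be hermitian on $U$. If $f\in Z$ and $x\in U_0(v(f))$, then $f(Hx)=0$. Hence $P_2(e)HP_0(e)=P_0(e)HP_2(e)=0$ for every tripotent $e$. The same holds for $H$ hermitian on $U_2(u)=Z_2(u)^*$, with $f\in Z_2(u)$, $x\in U_2(u)$ and $e\le u$.
\end{lemma}
\pf For small complex $\mu$, the element $v(f)+\mu x$ norms $f$. So $f(Hv(f))+\mu f(Hx)$ is real, and $f(Hx)=0$. The second assertion follows by Lemma~\ref{lem:trip}(d). \qed

\medskip

A {\it $JB^*$-triple} is a complex Banach space with a continuous product $\{x,y,z\}=D(x,y)z$, symmetric and bilinear in $x,z$ and conjugate linear in $y$, such that
\begin{equation}\label{eq:jordan}
[D(a,b),D(x,y)]=D(D(a,b)x,y)-D(x,D(b,a)y),
\end{equation}
and such that $D(x,x)$ is hermitian, with non-negative spectrum and norm $\|x\|^2$. A {\it $JBW^*$-triple} is a $JB^*$-triple that is a dual space. Its surjective isometries preserve the product \cite{Ka} and are weak*-continuous \cite{BT}.

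A real Jordan algebra that is a complete order unit space for its unit, and in which $-1\le a\le1$ implies $0\le a^2\le1$, is a $JB$-algebra \cite[Chapter 1]{AS}. If it is the dual of a space $V$, then its complexification has a norm making it a $JBW^*$-algebra with predual $V\oplus iV$ \cite{Wr,Ed}. A $JBW^*$-algebra is a $JBW^*$-triple. Its involution is isometric, and multiplication by a self-adjoint element is hermitian. Its projections span a norm dense subspace, and its weak*-closed ideals are given by central projections.

By \cite{FR89b}, the predual of a $JBW^*$-triple is a neutral SFS space whose geometric tripotents and projections $P_k$ are the algebraic tripotents and Peirce projections. It satisfies (R) because $D(u)=D(u,u)$ is hermitian. It satisfies (JD) because $F_u$ is the normal state space of the $JBW^*$-algebra $U_2(u)$. This gives the necessity of the conditions in Theorems~\ref{thm:1} and~\ref{thm:2}.

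\section{Jordan structure of a symmetric face}

In this section $Z$ satisfies (JD), but (R) is not assumed. Let $u\ne0$ be a tripotent. We call the tripotents $e\le u$ the {\it projections} of $u$, and the tripotents $e-e'$ the {\it signs} of $u$. If $w$ is a sign of $u$, then $u$ is a sign of $w$.

\subsection{Real forms}

Put
\[
V_u=\spn_{\RR}F_u,\qquad A_u=\{a\in U_2(u):a\mbox{ is real on }F_u\}.
\]
By Lemma~\ref{lem:trip}, every projection $e$ of $u$ lies in $A_u$, and the $P_k(e)$ preserve $V_u$ and $A_u$. Moreover $P_2(e)A_u=A_e$ and $P_0(e)A_u=A_{e'}$.

By (JD), each $f\in V_u$ can be written $f=\alpha-\beta$ with $\alpha,\beta\in\RR_+F_u$ and $\alpha\diamond\beta$. We call this a Jordan decomposition. Then
\begin{equation}\label{eq:jd}
v(f)=v(\alpha)-v(\beta),\qquad F_{v(\alpha)}=F_{v(f)}\cap F_u,\qquad F_{v(\beta)}=F_{-v(f)}\cap F_u.
\end{equation}

\begin{lemma}\label{lem:real}
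\begin{description}
\item[(a)] $Z_2(u)=V_u\oplus iV_u$, and $\|f\|\le\|f+ig\|$ for $f,g\in V_u$. Also $U_2(u)=A_u\oplus iA_u$ and $A_u=V_u^*$ isometrically. The unit ball of $A_u$ is the weak*-closed convex hull of the signs.
\item[(b)] A tripotent $w\in A_u$ with $Z_2(w)=Z_2(u)$ is a sign of $u$.
\end{description}
\end{lemma}
\pf (a) If $f=\alpha-\beta$ is a Jordan decomposition and $p=v(\alpha)$, the sign $p-p'$ norms $f$. It is real on $V_u$, which gives the inequality. By (JD), absolutely convergent series in $V_u$ have their sums in $V_u$. So $V_u$ is closed, and hence so is $V_u\oplus iV_u$.

Since the signs norm $V_u$, every functional of norm at most one on $V_u$ is a pointwise limit of convex combinations of signs. Its complex linear extension to $Z_2(u)$ therefore has norm at most one.

(b) Let $p,q$ be the tripotents of $F_{(u+w)/2}$ and $F_{(u-w)/2}$. They are orthogonal projections of $u$, and $p-q\le w$. Let $\varphi=f+ig\in F_w$ with $f,g\in V_u$, and let $f=\alpha-\beta$ be a Jordan decomposition. Since $f(w)=1\ge\|f\|$, we have $\alpha\in\RR_+F_p$ and $\beta\in\RR_+F_q$. Hence $\re\varphi(p-q)=f(p-q)=1$. This shows that $w=p-q$. So $Z_2(p+q)=Z_2(u)$, which forces $p+q=u$. \qed

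\medskip

Let $C_u$ be the conjugate linear involution of $U_2(u)$ that fixes $A_u$. It is bounded, but we do not yet know that it is isometric.

\begin{lemma}\label{lem:conj}
If $e\le u$ and $|\mu|=1$, then $A_{\mu^2e+e'}=R_e(\mu)A_u$. Consequently, on $U_2(u)$,
\begin{equation}\label{eq:conj}
C_{\lambda e+e'}=R_e(\lambda)C_u\qquad(|\lambda|=1).
\end{equation}
In particular, $C_wC_u$ is an isometry of $U_2(u)$ whenever $w$ is a sign of $u$.
\end{lemma}
\pf We may assume that $\lambda=\mu^2\ne1$. Let $\varphi\in F_{\lambda e+e'}\subset Z_2(u)$, and write $(\lambda-1)\varphi=h+ik$ with $h,k\in V_u$. For every projection $p$ of $u$,
\[
\re\varphi(u)+h(p)=\re\varphi(\lambda p+p')\le1,
\]
with equality for $p=e$. Take a Jordan decomposition $h=\alpha-\beta$. With $p=v(\alpha)$ we get $h(e)\ge\|\alpha\|$. Hence $\alpha\in\RR_+F_e$ and $\beta\in\RR_+F_{e'}$, so $P_1(e)h=0$.

Thus $(\lambda-1)P_1(e)\varphi\in iV_u$. Since $\lambda-1$ is a non-zero real multiple of $i\mu$, this says that $\mu P_1(e)\varphi\in V_u$. By Lemma~\ref{lem:trip}(b), $\mu^2P_2(e)\varphi$ and $P_0(e)\varphi$ also lie in $V_u$. So $R_e(\mu)V_{\lambda e+e'}\subset V_u$. Both sides are real forms of $Z_2(u)$, so they are equal, and the first assertion follows by duality.

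Since $C_u$ commutes with the $P_k(e)$, we obtain $C_{\lambda e+e'}=R_e(\mu)C_uR_e(\bar\mu)=R_e(\lambda)C_u$. For $\lambda=-1$ this reads $C_{e'-e}C_u=S_e$. \qed

\subsection{Hermitian operators from reflections}

Let $\p_u$ be the real vector space of hermitian operators on $U_2(u)$ that preserve $A_u$.

\begin{lemma}\label{lem:herm}
Let $e\le u$, $0\ne z\in P_1(e)V_u$ and $t=v(z)$. Then $t=q-r$ for non-zero orthogonal projections $q,r$ of $u$ with $S_eq=r$. The restriction $H$ of $D(q)-D(r)$ to $U_2(u)$ belongs to $\p_u$, and $Hu=t$, $He=t/2$.
\end{lemma}
\pf $S_e$ fixes $u$ and sends $z$ to $-z$, so the first assertion follows from (\ref{eq:jd}). Put $m=q+r$ and $\sigma=e'-e$, and consider the tripotents
\[
w_\theta=e^{i\theta}q+e^{-i\theta}r+m'=(\cos\theta)\,m+m'+i(\sin\theta)\,t .
\]
The elements $m,m'\in A_u$ are fixed by $S_e$, while $t\in P_1(e)A_u$. So $w_\theta\in R_e(i)A_u=A_\sigma$. Also $Z_2(w_\theta)=Z_2(u)=Z_2(\sigma)$. By Lemma~\ref{lem:real}(b), $w_\theta$ is a sign of $\sigma$, and so $\sigma$ is a sign of $w_\theta$.

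By Lemma~\ref{lem:conj},
\[
C_{w_\theta}C_u=(C_{w_\theta}C_\sigma)(C_\sigma C_u)
\]
is an isometry of $U_2(u)$, and it fixes $\sigma$. On the other hand, two applications of (\ref{eq:conj}) give
\[
C_{w_\theta}C_u=R_r(e^{-i\theta})R_q(e^{i\theta})=I+2i\theta H+O(\theta^2).
\]
Hence $H$ is hermitian and $H\sigma=0$. Clearly $H$ preserves $A_u$ and $Hu=t$. Finally, $e=(u-\sigma)/2$. \qed

\begin{lemma}\label{lem:norm}
$\|H\|=\|Hu\|$ for every $H\in\p_u$.
\end{lemma}
\pf Let $f\in V_u$ and $x\in A_u$ be unit vectors with $f(x)=1$. Take a Jordan decomposition $f=\alpha-\beta$ and put $p=v(\alpha)$. Both $x$ and $p-p'$ lie in $v(f)+U_0(v(f))$. By Lemma~\ref{lem:local},
\[
f(Hx)=(\alpha-\beta)(Hp-Hp')=\alpha(Hu)+\beta(Hu).
\]
So $|f(Hx)|\le\|Hu\|$. By (N2), $e^{\tau H}$ has norm at most $e^{|\tau|\|Hu\|}$ on $A_u$ for every real $\tau$. Since $U_2(u)=A_u\oplus iA_u$ and $H$ has real spectrum, its spectral radius is at most $\|Hu\|$. Now use (N1). \qed

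\begin{lemma}\label{lem:onto}
For each $a\in A_u$ there is a unique $T_a\in\p_u$ with $T_au=a$.
\end{lemma}
\pf Lemma~\ref{lem:norm} gives uniqueness. It also shows that the unit ball of $\p_uu$ is weak*-compact, so $\p_uu$ is weak*-closed by the Krein--Smulian theorem. Let $f\in V_u$ annihilate $\p_uu$. We show that $f=0$.

Suppose that $z=P_1(e)f\ne0$ for some $e\le u$. Then $v(z)\in\p_uu$ by Lemma~\ref{lem:herm}, whereas $f(v(z))=\|z\|$. Hence $S_ef=f$ for all $e\le u$. Take a Jordan decomposition $f=\alpha-\beta$ and put $p=v(\alpha)$. By (\ref{eq:jd}), $S_ep=p$ for all $e\le u$.

We claim that $P_1(p)V_u=0$. If not, Lemma~\ref{lem:herm} provides a projection $q\ne0$ with $S_pq\perp q$. Then $F_p\cap F_q=\emptyset$, because $S_p$ fixes each point of $F_p$. For $\rho\in F_p$ we have
\[
P_2(q)\rho+P_0(q)\rho=\tfrac12(\rho+S_q\rho)\in F_p .
\]
So $P_2(q)\rho\in\RR_+(F_p\cap F_q)=\{0\}$, and $\rho\in F_{q'}$. Thus $p\perp q$ and $S_pq=q$, a contradiction.

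It follows that $U_2(u)$ is the $\ell_\infty$-sum of $U_2(p)$ and $U_2(p')$. So $P_2(p)$ restricts to an element of $\p_u$, and $\|\alpha\|=f(p)=0$. The same argument for $-f$ gives $\beta=0$. \qed

\subsection{The Jordan product}

Define $a\circ b=T_ab$ on $A_u$. Building a product from the operators $D(e)$, with commutativity expressed by $[T_a,T_b]u=0$, is the method of the ordered theory \cite{Co,AS}. Having no spectral theorem, we verify the Jordan identity directly.

\begin{lemma}\label{lem:jb}
$(A_u,\circ)$ is a $JB$-algebra with unit $u$, the $T_a$ are weak*-continuous, and $T_e=D(e)$ on $U_2(u)$ for all $e\le u$.
\end{lemma}
\pf Let $\delta=[T_a,T_b]$. Then $\delta u\in A_u$. Since $i\delta$ is hermitian, also $i\delta u\in A_u$. So $\delta u=0$, that is, $a\circ b=b\circ a$. The operator $[\delta,T_c]$ lies in $\p_u$, and therefore
\begin{equation}\label{eq:der}
[\delta,T_c]=T_{\delta c}.
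\end{equation}
If a bounded net $a_i$ converges weak* to $a$, every point-weak* cluster point of $T_{a_i}$ equals $T_a$, by uniqueness. So the product is separately weak*-continuous.

Fix $e\le u$ and put $A_k=P_k(e)A_u$. By uniqueness, $S_eT_aS_e=T_{S_ea}$. Thus, for $b\in A_2+A_0$, the operator $T_b$ commutes with $S_e$, and by Lemma~\ref{lem:local} it preserves each $A_k$. In particular, $A_2\circ A_0\subset A_2\cap A_0=0$.

Now $T_eu=e$ gives $T_ee=e$ and $T_ee'=0$. Lemma~\ref{lem:norm}, applied to $e$ and to $e'$, shows that $T_e=I$ on $A_2$ and $T_e=0$ on $A_0$. For $t$ as in Lemma~\ref{lem:herm} we have $T_et=T_te=t/2$. These elements $t$ separate the points of $P_1(e)V_u$, so $T_e=\frac12I$ on $A_1$. Hence $T_e=D(e)$. It follows that $T_e$ commutes with $T_b$ for $b\in A_2+A_0$.

To prove the Jordan identity, we show that the symmetric trilinear map
\[
J(a,b,c)=[T_a,T_{b\circ c}]+[T_b,T_{c\circ a}]+[T_c,T_{a\circ b}]
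\]
vanishes. By weak*-continuity we may take $a=e$ to be a projection, and each of $b,c$ in one of the spaces $A_k$.
\begin{itemize}
\item If $b,c$ lie in the same $A_k$, the last two terms cancel. The first vanishes because $b\circ c$ is fixed by $S_e$.
\item If $b\in A_2$ and $c\in A_0$, then $J=[T_c,T_b]$. This is zero when $b$ is a projection below $e$, since then $c\in A_{u-b}$. By weak*-continuity it is zero for all $b\in A_2$.
\item If $b\in A_2$ and $c\in A_1$, then $b\circ c\in A_1$ and $J=[T_e,T_{b\circ c}]-\frac12[T_b,T_c]$. So $Je=-\frac14b\circ c+\frac14b\circ c=0$. By (\ref{eq:der}), $J$ commutes with $T_e$, hence with $S_e$. But $J$ anticommutes with $S_e$, so $J=0$.
\item If $b\in A_0$ and $c\in A_1$, use $J(u,b,c)=0$ and the preceding case for $e'$.
\end{itemize}

By (JD) and Lemma~\ref{lem:real}(a), $A_u$ is a complete order unit space when ordered pointwise on $F_u$. We have $\|a^2\|\le\|a\|^2$. For $\rho\in F_u$,
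\[
1\ge\re\rho(e^{i\tau T_a}u)=1-\tfrac12\tau^2\rho(a^2)+O(\tau^4),
\]
so $a^2\ge0$. Hence $A_u$ is a $JB$-algebra. \qed

\medskip

It remains to identify the norm on complex elements. The next lemma is stated so that it also serves in section 3.

\begin{lemma}\label{lem:dense}
Let $E=Z_2(u)$, or let $E=Z$ with $u$ complete. Let $G$ be a group of weak*-continuous isometries of $E^*$ containing $e^{i\tau D(e)}$ for all $e\le u$ and $\tau\in\RR$. In the second case, suppose also that for each $b\in U_1(u)$ the group $G$ contains a one-parameter group $e^{\tau X}$ with $Xu=b$ and $\|X\|\le2\|b\|$. Then $\{\rho\circ g:\rho\in F_u,\ g\in G\}$ is norm dense in the unit sphere of $E$.
\end{lemma}
\pf Let $f\in E$ have norm one, let $M=\sup_{g}\re f(gu)$, and let $\epsilon>0$. Replacing $f$ by some $f\circ g$, we may assume that $\re f(u)\ge M-\epsilon$. Write $P_2(u)f=h+ik$ with $h,k\in V_u$, and take a Jordan decomposition $h=\alpha-\beta$.

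The orbit $Gu$ contains $\lambda e+\mu e'$ whenever $e\le u$ and $|\lambda|=|\mu|=1$. Hence $\|h\|\le M$, and so $\|\beta\|\le\epsilon/2$. For a sign $s$, evaluation at $(\cos\tau)u+i(\sin\tau)s$ gives $h(u)^2+k(s)^2\le M^2$. So $\|k\|\le\sqrt{2\epsilon}$.

In the second case, let $b\in U_1(u)$ with $\|b\|\le1$. Then
\[
M\ge\re f(e^{\tau X}u)\ge M-\epsilon+\tau\re f(b)-2\tau^2,
\]
so $\|P_1(u)f\|\le2\sqrt{2\epsilon}$. In both cases $\|f-\alpha\|=O(\sqrt\epsilon)$, and $\alpha\in\RR_+F_u$. \qed

\medskip

We can now prove the first of our two characterizations.

\begin{theorem}\label{thm:1}
Let $Z$ be a neutral SFS space satisfying {\rm (JD)}, and let $u\neq0$ be a tripotent. Then $U_2(u)$, in its given norm, is a $JBW^*$-algebra with unit $u$, involution $C_u$ and normal state space $F_u$. The projections of this algebra are the tripotents $e\le u$, and multiplication by $e$ is $D(e)$.

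Consequently, a non-zero complex Banach space is the predual of a $JBW^*$-algebra if and only if it is a neutral SFS space that satisfies {\rm (JD)} and has an exposed face with dense linear span.
\end{theorem}
\pf By Lemmas~\ref{lem:real} and~\ref{lem:jb}, $A_u\oplus iA_u$ has an equivalent norm in which it is a $JBW^*$-algebra with predual $Z_2(u)$ and normal state space $F_u$. Let $G$ be the group generated by the operators $e^{iT_a}$, $a\in A_u$. The new norm on $Z_2(u)$ is $G$-invariant and equals one on $F_u$. By Lemma~\ref{lem:dense} it equals one on a dense subset of the old unit sphere. So the two norms coincide.

Each tripotent $e\le u$ is a projection of the algebra, since $T_ee=e$. Conversely, let $p$ be a projection of the algebra and let $e$ be the tripotent of $F_p\cap F_u$. The same normal states take the value one at $p$ and at $e$, so $p=e$. \qed

\medskip

Together with a theorem of Neal and Russo, this describes von Neumann algebras among operator spaces.

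\begin{corollary}
A non-zero operator space $X$ is completely isometric to a von Neumann algebra if and only if, for every $n$, the Banach space $M_n(X)$ is the dual of a neutral SFS space that satisfies {\rm (JD)} and has an exposed face with dense linear span.
\end{corollary}
\pf Necessity is clear. Conversely, each $M_n(X)$ is a $JB^*$-triple by Theorem~\ref{thm:1}. By \cite{NR03}, an operator space with this property is completely isometric to a ternary ring of operators $T$. The unit of $X$ corresponds to a partial isometry $u\in T$ with $uu^*x=x=xu^*u$ for all $x\in T$. So $x\mapsto u^*x$ is a complete isometry of $T$ onto a $C^*$-algebra. This algebra is a dual space, and Sakai's theorem applies. \qed

\section{Construction of the triple product}

In this section $Z\ne0$ satisfies (JD) and (R). Thus $D(w)$ is hermitian for every tripotent $w$.

Let $\g$ be the space of operators $H+iK$ with $H,K$ hermitian on $U$. By (N1) it is a norm closed complex Lie algebra. It has the involution $(H+iK)^*=H-iK$, and $[X,Y]^*=[Y^*,X^*]$.

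Fix a complete tripotent $u$ and write $U_k=U_k(u)$ and $P=P_2(u)$. Then $U=U_2\oplus U_1$, and $P=2D(u)-I$ is hermitian. Averaging conjugates by $R_u(\lambda)$ against characters gives
\[
\g=\g_-\oplus\g_0\oplus\g_+,\qquad \g_-=(I-P)\g P,\qquad\g_+=P\g(I-P)=\g_-^*,
\]
where $\g_0$ consists of the elements commuting with $P$. The passage from such a grading to a Jordan triple goes back to Koecher. For Banach spaces with a complete tripotent, compare \cite{KU}.

\subsection{Off-diagonal hermitian operators}

\begin{lemma}\label{lem:off}
Let $X\in\g_-$.
\begin{description}
\item[(a)] $X^*Xu$ is positive in $U_2$, and $\|X\|,\|X^*\|\le\|X+X^*\|\le2\|Xu\|$.
\item[(b)] $Xe=2D(e)Xu$ for every $e\le u$.
\end{description}
\end{lemma}
\pf (a) Put $H=X+X^*$. Since $X$ and $X^*$ are corners of $H$, their norms are at most $\|H\|$. The restriction $K$ of $X^*X$ to $U_2$ is also the restriction of $[X^*,X]$, so it is hermitian. The operators $Pe^{i\tau H}|_{U_2}=I-\frac12\tau^2K+O(\tau^4)$ are contractions. So the numerical range of $K$ is non-negative, and in particular $Ku\ge0$.

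By Theorem~\ref{thm:1}, $C_u$ is isometric, so $C_uKC_u$ also has non-negative numerical range. The sum $K+C_uKC_u$ lies in $\p_u$. By (N1) and Lemma~\ref{lem:norm},
\[
\|K\|\le\|K+C_uKC_u\|=2\|Ku\|\le2\|H\|\,\|Xu\|.
\]
Finally, $H^2=X^*X+XX^*$ has the same non-zero spectrum as $K$. Hence $\|H\|^2=\|K\|$.

(b) Write $X=\sum_jX_j$, where $X_j=\sum_kP_{k+j}(e)XP_k(e)$. Averaging conjugates by $R_e(\lambda)$ shows that $X_j\in\g_-$. The hermitian operator $H=X_1+X_1^*$ agrees with $X_1$ on $U_2$, so $He=0$.

By Lemma~\ref{lem:basic}(b), the unit ball of $U_0(e)$ is the set of $x$ with $\|e+\mu x\|\le1$ for all $|\mu|\le1$. So the isometries $e^{i\tau H}$, which fix $e$, preserve $U_0(e)$. Therefore $X_1e'=He'\in U_1(e)\cap U_0(e)=0$. Since $P_2(e)X=0$, we conclude that $Xe'\in U_0(e)$.

By Lemma~\ref{lem:local}, $Xe\in U_1(e)$. Applying $D(e)$ to $Xu=Xe+Xe'$ now gives (b). \qed

\begin{lemma}\label{lem:beta}
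For each $b\in U_1$ there is a unique $\beta_b\in\g_-$ with $\beta_bu=b$.
\end{lemma}
\pf Uniqueness follows from Lemma~\ref{lem:off}(a). Suppose that a bounded net $X_iu$, with $X_i\in\g_-$, converges weak* to $b$. Then $X_i+X_i^*$ has a hermitian point-weak* cluster point $H$, and $(I-P)HPu=b$. So $\g_-u$ is weak*-closed, and hence so is
\[
U'=U_2+\g_-u.
\]
By Lemma~\ref{lem:off}(b), $Xe=-2[D(e),X]u\in\g_-u$ for $X\in\g_-$ and $e\le u$. The projections span a norm dense subspace of $U_2$, so $\g_-U_2\subset\g_-u$. It follows that $U'$ is invariant under $\g$. Let $Y\subset Z_1(u)$ be the annihilator of $U'$. We must show that $Y=0$.

Let $z\in Y$ and $\rho\in F_u$. Put $\psi=\rho+z$ and $w=v(\psi)$. The subspace $U'\cap U_2(w)$ is weak*-closed and invariant under $D(e)$ for all $e\le w$. By Theorem~\ref{thm:1} it is an ideal of $U_2(w)$, so it equals $U_2(w_1)$ for a central projection $w_1\le w$. Put $w_2=w-w_1$. Since $P_2(w_2)$ is a polynomial in $D(w_2)$,
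\[
P_2(w_2)U'\subset U'\cap U_2(w_2)=0.
\]
That is, $Z_2(w_2)\subset Y$.

Because $w_1$ is central, $\psi=\psi_1+\psi_2$ with $\psi_j\in\RR_+F_{w_j}$. Then $\psi_1-\rho=z-\psi_2\in Y$. As $u$ and $w_1$ belong to $U'$,
\[
\psi_1(u)=1,\qquad\|\psi_1\|=\psi_1(w_1)=\rho(w_1)\le1.
\]
So $\psi_1\in F_u$, and $\psi_1-\rho\in Z_2(u)\cap Z_1(u)=0$. Thus $\rho=\psi_1$ is orthogonal to $z=\psi_2$. Since $\rho\in F_u$ was arbitrary, $z\in Z_0(u)=0$. \qed

\begin{lemma}\label{lem:normal}
Every element of $\g$ is weak*-continuous.
\end{lemma}
\pf Let $H$ be hermitian and let $\rho\in Z$ have norm one. We show that $\rho\circ H$ is weak*-continuous. The preceding lemmas hold for every complete tripotent, so we may assume that $\rho\in F_u$.

The compression of $H$ to the $JBW^*$-algebra $U_2$ is hermitian, hence weak*-continuous. It remains to treat $c\mapsto\rho(X^*c)$ on $U_1$, where $X=(I-P)HP$. The functional $T\mapsto\rho(Tu)$ on $\g$ is real on hermitian operators. Therefore
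\[
\rho(X^*c)=\rho([X^*,\beta_c]u)=\overline{\rho([\beta_c^*,X]u)}=\overline{\rho((\beta_c+\beta_c^*)Xu)}.
\]
Let $c_i\to0$ be a bounded weak*-convergent net in $U_1$. A point-weak* cluster point of $\beta_{c_i}+\beta_{c_i}^*$ is hermitian, lies in $\g_-+\g_+$, and annihilates $u$. It is zero by Lemma~\ref{lem:off}(a). Hence $\rho(X^*c_i)\to0$, which suffices by the Krein--Smulian theorem. \qed

\subsection{The product and its norm}

For $a\in U_2$, define $T_a$ on all of $U$ by
\[
T_ac=a\circ c\quad(c\in U_2),\qquad T_ab=\tfrac12\beta_ba\quad(b\in U_1).
\]
The map $a\mapsto T_a$ is bounded and linear. By Lemma~\ref{lem:off}(b), $T_e=D(e)$ for $e\le u$. Hence $T_a\in\g_0$ and $T_a^*=T_{a^*}$ for all $a\in U_2$.

The operator $[T_a,\beta_b]\in\g_-$ sends $u$ to $-T_ab$, so it equals $-\beta_{T_ab}$. Evaluation at $c\in U_2$ gives
\begin{equation}\label{eq:special}
T_{a\circ c}\,b=T_aT_cb+T_cT_ab\qquad(a,c\in U_2,\ b\in U_1).
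\end{equation}

\begin{lemma}\label{lem:product}
There is a continuous product $\{x,y,z\}=D(x,y)z$ on $U$, symmetric and bilinear in $x,z$ and conjugate linear in $y$, such that $D(x,y)\in\g$, $D(x,y)^*=D(y,x)$, and
\begin{equation}\label{eq:equiv}
[X,D(x,y)]=D(Xx,y)-D(x,X^*y)\qquad(X\in\g).
\end{equation}
For $a\in U_2$ and $b\in U_1$ we have $D(a+b,u)=T_a+\frac12\beta_b$.
\end{lemma}
\pf Let $\mathcal Q$ be the space of bounded symmetric bilinear maps $Q:U\times U\to U$ such that $Q(x,\cdot)\in\g$ for all $x$. The Lie algebra $\g$ acts on $\mathcal Q$ and on the conjugate space $\overline U$ by
\[
(X\cdot Q)(x,z)=XQ(x,z)-Q(Xx,z)-Q(x,Xz),\qquad X\cdot y=-X^*y.
\]
The formula $Q_u(a+b,\cdot)=T_a+\frac12\beta_b$ defines an element $Q_u$ of $\mathcal Q$. Let $\mathcal M\subset\overline U\oplus\mathcal Q$ be the $\g$-submodule generated algebraically by $\xi=(u,Q_u)$. We show that $\mathcal M$ is the graph of a map on $\overline U$.

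Equation (\ref{eq:special}) says that $\beta_b\cdot Q_u$ vanishes on $U_2\times U_2$. It vanishes trivially when one argument lies in $U_1$. So $\g_-\cdot\xi=0$. Also $D(u)\cdot\xi=-\xi$. Let $\mathcal M_0$ be the $\g_0$-module generated by $\xi$, and let $\mathcal M_{j+1}$ be the span of $\g_+\cdot\mathcal M_j$. By the commutation relations,
\[
\mathcal M=\bigoplus_{j\ge0}\mathcal M_j,\qquad\g_-\cdot\mathcal M_0=0,\qquad\g_-\cdot\mathcal M_{j+1}\subset\mathcal M_{j},
\]
and $D(u)$ acts on $\mathcal M_j$ as the scalar $-1+j/2$.

Hermitian operators on $U_2$ generate automorphisms of its triple product. Hence, for every $(y,Q)\in\mathcal M_0$, the restriction of $Q$ to $U_2\times U_2$ is the map $\{\cdot,y,\cdot\}$ of the $JBW^*$-algebra $U_2$.

Suppose that $(0,Q)\in\mathcal M_j$ with $Q\ne0$, and take $j$ minimal. Then $Q(U_2,U_2)=0$. For $j=0$ this was just shown, and for $j>0$ it holds because $1+j/2$ is not an eigenvalue of $D(u)$ on $U$. By minimality $\g_-\cdot Q=0$, that is,
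\[
\beta_bQ(x,z)=Q(\beta_bx,z)+Q(x,\beta_bz)\qquad(b\in U_1).
\]
Put $x=u$. Taking $z=u$ gives $Q(U_1,u)=0$. Taking $z\in U_2$ then gives $Q(U_1,U_2)=0$, and taking $z\in U_1$ gives $Q(U_1,U_1)=0$. So $Q=0$, a contradiction.

Thus $\mathcal M$ is the graph of a conjugate linear map $y\mapsto Q_y$. This map is defined on all of $U$ and is bounded, because $Q_{a+b}=-(T_a+\beta_b)^*\cdot Q_u$. Put $D(x,y)=Q_y(x,\cdot)$. Then (\ref{eq:equiv}) holds because $\mathcal M$ is a submodule.

The map $(x,y)\mapsto D(y,x)^*$ also satisfies (\ref{eq:equiv}). So the set of $y$ such that $D(x,y)=D(y,x)^*$ for all $x$ is a $\g$-invariant subspace. Since $\g u=U$, it suffices to show that this subspace contains $u$. Apply (\ref{eq:equiv}) with $x=y=u$, noting that $D(u,u)=D(u)$. The choice $X=T_a^*$ gives $D(u,a)=T_a^*$, and the choice $X=\beta_b^*$ gives $D(u,b)=\frac12\beta_b^*$, as required. \qed

\medskip

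This brings us to the second characterization.

\begin{theorem}\label{thm:2}
A complex Banach space is the predual of a $JBW^*$-triple if and only if it is a neutral SFS space satisfying {\rm (JD)} and {\rm (R)}.
\end{theorem}
\pf Only sufficiency remains. Give $U$ the product of Lemma~\ref{lem:product}. Identity (\ref{eq:jordan}) is (\ref{eq:equiv}) with $X=D(a,b)$, and each $D(x,x)$ is hermitian.

Let $G$ be the group generated by the operators $e^{iH}$ with $H$ hermitian on $U$. Its elements preserve the product by (\ref{eq:equiv}), and they are weak*-continuous by Lemma~\ref{lem:normal}. For $b\in U_1$, the operator $X=\beta_b-\beta_b^*$ generates a one-parameter subgroup of $G$. It satisfies $Xu=b$, and $\|X\|\le2\|b\|$ by Lemma~\ref{lem:off}(a) applied to $i\beta_b$. By Lemma~\ref{lem:dense}, the functionals $\rho\circ g$, with $\rho\in F_u$ and $g\in G$, are dense in the unit sphere of $Z$.

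The functional $\rho\circ g$ is normed by $g^{-1}u$. By (N2), the numerical range of $D(x,x)$ is therefore the closed convex hull of the numbers
\[
\rho(gD(x,x)g^{-1}u)=\rho(\{gx,gx,u\}).
\]
For $y=a+b$ with $a\in U_2$ and $b\in U_1$, Lemma~\ref{lem:off}(a) gives
\[
\rho(\{y,y,u\})=\rho(D(u,y)y)=\rho(a^*\circ a)+\tfrac12\rho(\beta_b^*\beta_bu)\ge|\rho(y)|^2.
\]
Hence $D(x,x)$ has non-negative spectrum, and
\[
N(x):=\|D(x,x)\|^{1/2}=\sup_{\rho,g}\rho(\{gx,gx,u\})^{1/2}\ge\sup_{\rho,g}|\rho(gx)|=\|x\|.
\]

Each form $(x,y)\mapsto\rho(\{gx,gy,u\})=\rho(D(u,gy)gx)$ is positive, and it is weak*-continuous in $x$. So $N$ is a weak* lower semicontinuous seminorm. It equals one on $Gu$. Since $Gu$ norms $Z$, its weak*-closed convex hull is the unit ball of $U$. Thus $N(x)\le\|x\|$. We conclude that $\|D(x,x)\|=\|x\|^2$, and $U$ is a $JBW^*$-triple. \qed

\begin{remark}
Theorem~\ref{thm:1} uses only the reflections of Friedman and Russo, while Theorem~\ref{thm:2} uses (R). We do not know whether (R) follows from the other hypotheses, possibly together with the joint Peirce decomposition axiom of \cite{FR93}. By Theorem~\ref{thm:1}, it does follow whenever some exposed face has dense span.
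\end{remark}

\section{The predual of $H^\infty$}

Facial symmetry says nothing about a face whose span is dense. There is a classical space in which every exposed face is of this kind. Let $L^1$ be taken over the unit circle, and let $H^1_0$ be the subspace of Hardy class functions with mean zero. Then $(L^1/H_0^1)^*=H^\infty$. We need two facts from \cite{Ga}. Every coset in $L^1/H^1_0$ contains an element of least norm, and a function in $H^\infty$ that vanishes on a set of positive measure is zero.

\begin{theorem}\label{thm:3}
The space $Z=L^1/H^1_0$ is a neutral SFS space. It satisfies {\rm (R)}, and each of its exposed faces has dense linear span. It does not satisfy {\rm (JD)}, and it is not the predual of a $JBW^*$-triple.
\end{theorem}
\pf Let $F_y$ be an exposed face, where $y\in H^\infty$. Choose a coset in $F_y$ and a representative $h$ with $\|h\|_1=1$. Then $\int yh=1$, so $|y|=1$ almost everywhere on the set $E=\{h\ne0\}$, which has positive measure.

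For every probability density $k$ supported in $E$, the coset of $\bar yk$ lies in $F_y$. A function in $H^\infty$ that annihilates $F_y$ therefore vanishes on $E$, and so is zero. Hence $\overline{\spn}\,F_y=Z$, and $F_y^\diamond=\{0\}$ by (\ref{eq:orth}). With $S_F=I$ for every exposed face $F$, all the conditions of Definition~1 hold, and $R_F(\lambda)=\lambda^2I$.

By (\ref{eq:orth}) again, no two non-zero elements of $Z$ are orthogonal. An exposed face has dense span, so it contains two distinct points. A Jordan decomposition of their difference would consist of two non-zero orthogonal elements. So (JD) fails, and $Z$ is not the predual of a $JBW^*$-triple. \qed

\end{document}
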